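\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{theorem}[proposition]{\sc Theorem}
\newtheorem{lemma}[proposition]{\sc Lemma}
\newtheorem{corollary}[proposition]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cq}{\mathcal Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
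\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\git}{/\!/}

\begin{document}

\title{\bf The Fundamental Group of the Yang-Mills-Higgs Moduli Space\\ of an Orbifold Riemann Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

This paper is about the topology of the moduli space of Higgs bundles on an orbifold Riemann surface. Nasatyr and Steer constructed this space in rank 2, with fixed determinant, and proved that it is connected and simply-connected provided there are no reducible solutions \cite[theorem 4.1, corollary 4.3]{ns}. We ask whether simple-connectedness holds for every semisimple structure group and every isotropy, with reducible solutions allowed. The answer is yes in positive genus, and yes for $SL_r(\C)$ in every genus. In genus zero it is no in general.

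There are several reasons for removing the hypotheses.
\begin{enumerate}
\item The moduli spaces are the character varieties of co-compact Fuchsian groups. The isotropy cannot be perturbed without changing the group, so reducible points must be faced.
\item For the general linear group the question of connectedness is now settled, by Hausel, Letellier and Rodriguez-Villegas for generic conjugacy classes \cite{hlrv} and by Shu for arbitrary ones \cite{shu}. The fundamental group is the next invariant.
\item In genus zero there may be no unitary representation with the given isotropy. The Morse function then has minima with non-zero Higgs field. In rank 2 these are projective spaces \cite[lemma 4.2]{ns}, but there is no such list for other groups.
\end{enumerate}

Let $M$ be an orbifold Riemann surface of genus $g$ and negative Euler characteristic, and let $G$ be a connected complex semisimple group. Fix a smooth principal $V$-bundle (orbifold bundle) over $M$ for a maximal compact subgroup of $G$. We write $\cm$ for the space of all solutions, reducible or not, of the Yang-Mills-Higgs equations
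\[
F_A+[\phi,\phi^*]=0,\qquad \bar\partial_A\phi=0,
\]
modulo gauge equivalence, and $\cn\subset\cm$ for the locus $\phi=0$.

The first section recalls the algebraic structure of $\cm$ and its local models.

The second section treats positive genus. The main result is Theorem \ref{th:positive}: {\em for every $G$ and every isotropy, $\cm$ is simply-connected and the pair $(\cm,\cn)$ is $(2g-1)$-connected.} The number $2g-1$ is best possible for every $g\ge1$.

The third section treats genus zero, for $G$ simple and simply-connected. Theorem \ref{th:zero} says that {\em every component of $\cm$ is simply-connected if $G=SL_r(\C)$, or if the isotropy at one marked point is regular, or if more than $3\dim G$ marked points have non-central isotropy.} No genericity is assumed. In each case we prove that the minimum of the Morse function is unirational.

The last section shows that some condition is needed in genus zero. By Theorem \ref{th:example}, {\em for $G=Sp_{2r}(\C)$ and every $r\ge3$ there is a moduli space over a sphere with three marked points which has positive first Betti number.} The loop passes through reducible points at which two branches of $\cm$ meet. We have not been able to decide whether, outside the cases of Theorem \ref{th:zero}, the components of the {\em normalisation} of $\cm$ are always simply-connected.

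The method of the circle action is Hitchin's \cite{hi}. In rank 2 simple-connectedness was found independently by Boden and Yokogawa \cite{by}; see also \cite{cm}. In higher rank there are results for parabolic bundles without Higgs field \cite{ahjmm} and for parabolic connexions with full flags and generic weights \cite{dr}. For surfaces without marked points see \cite{blr,bmp}. That the local minima have $\phi=0$ was shown by Garc\'{\i}a-Prada and Oliveira for closed surfaces of genus at least two \cite{go}, and by Wu for vector bundles with generic weights in positive genus \cite{wu}. Lemma \ref{le:index} is a quantitative form of this fact which is valid at singular points. Other debts are recorded where they arise.

\section{Higgs $V$-Bundles and their Moduli}

This section fixes notation and collects the standard results that we use.

\subsection{The Moduli Space}

Let $p_1,\dots,p_n$ be the marked points of $M$ and let $K$ be the canonical $V$-bundle. A holomorphic vector $V$-bundle $U$ has the same cohomology as a bundle $\widetilde U$ on the underlying surface, and $\deg\widetilde U\le\deg U$. Let $\nu_i(U)$ be the codimension of the invariant vectors in the fibre at $p_i$. Riemann-Roch gives
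\begin{equation}\label{eq:rr}
\chi(U)=\deg\widetilde U+(1-g)\rk U,\qquad
\chi(U)+\chi(U^*)=2(1-g)\rk U-\sum_i\nu_i(U).
\end{equation}

A {\sc Higgs $V$-bundle} is a holomorphic principal $G$-$V$-bundle $E$ together with a section $\phi\in H^0(\ad E\otimes K)$. The isotropy of $E$ at $p_i$ is an element $\theta_i\in G$ of finite order, defined up to conjugacy. If $G$ is simply-connected then the $\theta_i$ determine the topological type. The spaces of \cite{ns} belong to the case $G=SL_2(\C)$: double the orders of the marked points and twist by a square root of the determinant.

Since $M$ is the quotient of a compact Riemann surface by a finite group, the following facts are equivariant forms of results of Simpson \cite{si94}; see \cite{si11,bgm,bs}. All varieties are given their reduced structure.
\begin{enumerate}
\item $\cm$ is the quasi-projective moduli variety of semistable Higgs $V$-bundles of the given topological type. Its points are the polystable ones.
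\item $\cm$ is homeomorphic to the variety of reductive representations $\pi_1^V(M)\to G$ of that type, up to conjugacy. A small loop $q_i$ about $p_i$ maps to a conjugate of $\theta_i$.
\item The action $\phi\mapsto t\phi$ of $\C^*$ is induced by a linear action on a projective space $\PP(W)$ in which $\cm$ is locally closed. The Hitchin map, given by the invariant polynomials of $\phi$, is proper. In particular $\lim_{t\to0}tp$ exists for every $p\in\cm$.
\item $\cn$ is an irreducible normal projective variety, if it is not empty.
\end{enumerate}

Recall that the fundamental group of a dense Zariski-open subset of an irreducible normal variety surjects onto that of the variety. Smooth projective unirational varieties are simply-connected \cite{se}. Applying this to a resolution gives the next lemma.

\begin{lemma}\label{le:serre}
A normal projective unirational variety is simply-connected.
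\end{lemma}

We call an irreducible stack unirational if it is dominated by a rational variety. We often use the fact that an irreducible complex variety or stack is not a countable union of proper closed subsets.

\subsection{Fixed Points}

A {\sc Hodge $V$-bundle} is a Higgs $V$-bundle together with a section $s$ of $\ad E$ such that $[s,\phi]=\phi$ and a positive integer multiple of $s$ generates a homomorphism $\C^*\to\Aut E$. Then $\ad E=\bigoplus_{k\in\Q}\fg_k$, according to the eigenvalues of $s$. Equivalently, we have a $V$-bundle for the Levi subgroup centralising $s$, and a section of $\fg_1\otimes K$. The deformation complex $\ad\phi:\ad E\to\ad E\otimes K$ is the sum of the complexes
\[
C_k:\ \fg_k\longrightarrow\fg_{k+1}\otimes K .
\]
The complex $C_0$ governs deformations as a Hodge $V$-bundle, and Serre duality gives
\begin{equation}\label{eq:dual}
\HH^i(C_k)\cong\HH^{2-i}(C_{-1-k})^* .
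\end{equation}

Let $p=(E,\phi)$ be polystable, so that $H=\Aut(E,\phi)$ is reductive. The group $H$ is the centraliser of the corresponding representation, and so embeds in the centraliser of each $\theta_i$. Suppose that $p$ is fixed by $\C^*$. The pairs $(u,t)\in\Aut E\times\C^*$ with $u\phi=t\phi$ form a reductive extension of $\C^*$ by $H$, and the centre of this extension maps onto $\C^*$. Hence $p$ is a Hodge $V$-bundle for some $s$ which commutes with $H$. We define its {\sc downward set}
\[
D_p=\{p'\in\cm:\ \lim_{t\to\infty}tp'=p\}.
\]

\subsection{The Local Model}

For a polystable $p$ let $V$ be the first hypercohomology of the deformation complex. It is a symplectic representation of $H$, isomorphic to $H^1(\pi_1^V(M),\fg)$. The second hypercohomology is $\fh^*$ and the cup square $\mu:V\to\fh^*$ is, up to a constant, the moment map. For a Hodge $V$-bundle write $V_k=\HH^1(C_k)$.

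\begin{proposition}[Goldman-Millson, Simpson]\label{pr:local}
The completion of $\cm$ at $p$ is isomorphic to the completion of $\mu^{-1}(0)\git H$ at the origin. If $p$ is fixed, and $s$ commutes with $H$, then the isomorphism can be chosen equivariant, with $t$ acting on $V_k$ by $t^{-k}$.
\end{proposition}

Here fractional powers are interpreted on a finite cover of $\C^*$. The first statement is proved in \cite{gm} and \cite[\S10]{si94} by showing that the Lie algebra of $\ad E$-valued forms, with differential $D''=\bar\partial_A+\phi$, is formal. The quasi-isomorphisms are the inclusion of $\ker D'$, where $D'=\partial_A+\phi^*$, and its projection to cohomology. They commute with a finite covering group, which gives the orbifold case. For the second statement choose the harmonic metric so that $s$ is self-adjoint, and give a form of type $(a,b)$ with values in $\fg_k$ the weight $k-a$. Then $D''$ has weight $0$ and $D'$ has weight $-1$, so both quasi-isomorphisms preserve weights.

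\section{The Topology of the Moduli Space in Positive Genus}

Throughout this section $g\ge1$.

\begin{theorem}\label{th:positive}
Let $G$ be any connected complex semisimple group and let the topological type be arbitrary. Then
\begin{enumerate}
\item the map $\pi_i(\cn)\to\pi_i(\cm)$ is bijective for $i\le 2g-2$ and surjective for $i=2g-1$, and
\item $\cm$ is non-empty, connected and simply-connected.
\end{enumerate}
\end{theorem}

The proof needs no information about the singularities of $\mu^{-1}(0)\git H$, because enough downward directions can be found in a smooth factor of it.

\begin{lemma}\label{le:index}
If $p\in\cm\setminus\cn$ is a fixed point then $D_p\setminus\{p\}$ is non-empty and $(2g-2)$-connected.
\end{lemma}

\begin{proof}
Choose $s$ commuting with $H$. The $V$-bundle $(\ad E)^H$, with Higgs field $\ad\phi$, is a graded direct summand of $\ad E$, and so is polystable of degree zero. Write it as a sum of indecomposable graded Higgs $V$-bundles. It has the section $s$, of weight $0$, and $[\phi,s]\ne0$. Hence some summand $B$ has non-zero parts of weights $0$ and $1$. Let $B_m$ be its part of highest weight; then $m\ge1$.

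The Higgs field kills $B_m$, so $\deg B_m\le0$. If the degree were zero then polystability would give a retraction $B\to B_m$ of Higgs $V$-bundles. Its component of weight zero would be a graded retraction, contrary to indecomposability. So $\deg\widetilde B_m\le-1$, and (\ref{eq:rr}) gives
\[
h^1(B_m)\ge 1+(g-1)\rk B_m\ge g .
\]
Now $H^1(B_m)$ is a summand of $V_m^H$. Therefore $\bigoplus_{k>0}V_k^H$ has dimension $d\ge g$.

The coordinate ring of $D_p$ is graded with finite-dimensional pieces. It is recovered from the completed local ring of $\cm$ by dividing by the homogeneous elements of the maximal ideal whose weights force them to vanish on $D_p$, and taking the sum of the weight spaces. So we may calculate $D_p$ in the model of Proposition \ref{pr:local}. If $V'$ is the invariant complement of $V^H$ then
\[
\mu^{-1}(0)\git H=V^H\times\bigl((\mu^{-1}(0)\cap V')\git H\bigr)
\]
equivariantly. Thus $D_p\cong\C^d\times D'$ for a cone $D'$. The complement of the vertex is homotopy equivalent to the join of $S^{2d-1}$ with the (possibly empty) link of $D'$, which is $(2d-2)$-connected.
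\end{proof}

\begin{proof}[Proof of Theorem \ref{th:positive}]
Every element of a compact connected semisimple group is a commutator. Applied to the universal cover, this shows that $\cn$ is non-empty.

Let $X\subset\cm$ be the zero fibre of the Hitchin map, a projective variety. It contains all fixed points and their downward sets. As $t\to0$ the action preserves $X$ and moves any compact subset of $\cm$ into any given neighbourhood of $X$. Since $X$ is a deformation retract of a neighbourhood, $X\to\cm$ is a weak homotopy equivalence.

Let $W=\bigoplus W_j$ be the weight decomposition and put
\[
X_j=X\cap\PP(W_{\le j}),\qquad F_j=X\cap\PP(W_j).
\]
At the points of the lowest non-empty $F_j$ we have $D_p=\{p\}$, so this set lies in $\cn$ by Lemma \ref{le:index}. As $\cn$ is connected and fixed, the two are equal. Hence the first non-empty $X_j$ is $\cn$, and the higher $F_j$ are disjoint from $\cn$.

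Consider a higher $j$ and cover $X_j$ by the open sets $X_j\setminus X_{j-1}$ and $X_j\setminus F_j$. The first retracts onto $F_j$ as $t\to\infty$. The second is weakly equivalent to $X_{j-1}$, by the argument just used for $X\subset\cm$. Their intersection is $S\times\R_{>0}$, where $S$ is the compact semi-algebraic set on which the components in $W_j$ and $W_{<j}$ have equal length. So $X_j$ is the homotopy push-out of a diagram
\[
F_j\longleftarrow S\longrightarrow X_{j-1}.
\]
The fibre of $S\to F_j$ over $p$ is $(D_p\setminus\{p\})/\R_{>0}$, which is non-empty and $(2g-2)$-connected. Smale's Vietoris theorem \cite{sm} says that a continuous surjection of compact polyhedra with locally contractible, $(l-1)$-connected fibres is $l$-connected. Hence $S\to F_j$ is $(2g-1)$-connected, and so is its push-out $X_{j-1}\to X_j$. This proves part 1.

For part 2 it remains to see that $\cn$ is simply-connected. We use the argument of \cite{knr}. Fix a holomorphic structure $E$ and let $\widetilde G$ be the universal cover of $G$. Every other holomorphic structure is obtained by twisting $E$ by a torsor under $E\times_G\widetilde G$, that is, under a parahoric group scheme with simply-connected generic fibre \cite{bs}. Such a torsor is trivial on the complement of any point \cite{he}. So all holomorphic structures are parametrised by the affine Grassmannian of $\widetilde G$ at an unmarked point, which is a countable union of affine spaces. Thus $\cn$ is unirational and Lemma \ref{le:serre} applies.
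\end{proof}

\begin{remark}
The range in part 1 cannot be extended. Take $G=SL_2(\C)$ and one marked point, with isotropy of order 3. There are no reducible solutions. By \cite[theorem 4.1]{ns} the pairs on $L\oplus L^*$ with $\deg L=1/3$ form a critical manifold of index $2g$. The Morse function is perfect, so $H_{2g}(\cm,\cn;\Q)\ne0$.
\end{remark}

\section{The Topology of the Moduli Space in Genus Zero}

{}From now on $g=0$ and $G$ is simple and simply-connected. Lemma \ref{le:index} fails, and $\cm$ may be empty or disconnected. We state the result first; its proof occupies the rest of the section.

\begin{theorem}\label{th:zero}
Every connected component of $\cm$ is simply-connected if one of the following holds:
\begin{enumerate}
\item $G=SL_r(\C)$;
\item some $\theta_i$ is regular, that is, its centraliser is a maximal torus;
\item more than $3\dim G$ of the $\theta_i$ are non-central.
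\end{enumerate}
\end{theorem}

In the first case $\cm$ is connected by \cite{shu}, if it is not empty. Together with Theorem \ref{th:positive} this gives the following.

\begin{corollary}
In every rank and genus, and for every isotropy, the moduli space of Higgs $V$-bundles with fixed determinant is either empty or connected and simply-connected.
\end{corollary}

\subsection{Reduction to the Minimum}

Let $n'$ be the number of non-central $\theta_i$. We need an observation about such an element $\theta$ of a maximal torus. The root spaces on which $\theta$ is non-trivial, together with their brackets, span a non-zero ideal of $\fg$. Hence these roots span $\ft^*$. It follows that
\begin{equation}\label{eq:two}
\text{for $0\ne a\in\ft$, at least two roots are non-trivial on both $a$ and $\theta$.}
\end{equation}

\begin{lemma}\label{le:branch}
In each case of Theorem \ref{th:zero} the normalisation map of $\cm$ is a homeomorphism.
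\end{lemma}

\begin{proof}
An irreducible cone is analytically irreducible at its vertex. By Proposition \ref{pr:local} it therefore suffices to show that every $\mu^{-1}(0)\git H$ is irreducible.

In case 1 the group $H$ is, up to scalars, a product of general linear groups and $V$ is a representation space of a doubled quiver. The reduction of such a space is irreducible by a theorem of Crawley-Boevey \cite{cb}.

In case 2 the identity component $H^\circ$ is a torus. In suitable coordinates on the complement of $V^{H^\circ}$ we have $\mu=\sum x_jy_j\chi_j$, for non-zero characters $\chi_j$. If $\chi_j$ is not in the span of the others then $x_jy_j=0$ on $\mu^{-1}(0)$, and so $x_j=y_j=0$ on its closed orbits. We discard all such pairs. What remains of $\mu^{-1}(0)$ is the inverse image, under the flat map $(x,y)\mapsto(x_jy_j)$, of a linear subspace contained in no coordinate hyperplane. The general fibre over this subspace is a torus, so the inverse image is irreducible.

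In case 3 we use the equality of virtual $H$-modules
\[
V=\sum_i\fg/\fg^{\theta_i}-2\fg+2\fh .
\]
By (\ref{eq:two}) a non-zero semisimple element of $\fh$ acts on $V$ with rank at least $2n'-2\dim\fg$. A nilpotent element has at least half the rank of the semisimple element in its $\mathfrak{sl}_2$-triple, and any element has at least the rank of its semisimple part. So every non-zero element has rank at least $n'-\dim\fg$. The critical points of $\mu$ are the vectors killed by some non-zero element of $\fh$. They therefore have codimension at least
\[
n'-\dim\fg-(\dim\fh-1)\ge\dim\fh+2
\]
in $V$. Thus $\mu^{-1}(0)$ is a complete intersection which is smooth in codimension one. It is a normal cone, hence irreducible.
\end{proof}

In particular a connected component $Y$ of $\cm$ is irreducible. Let $j$ be the least weight for which the component in $W_j$ does not vanish identically on $Y$. We call $F=Y\cap\PP(W_j)$ the {\sc minimum} of $Y$. It is projective, it is open and closed in the fixed-point set, and $D_p=\{p\}$ for $p\in F$. Let $Y^0\subset Y$ be the dense open set on which the component in $W_j$ is non-zero. The action extends to a morphism $\C\times Y^0\to Y^0$ which retracts $Y^0$ onto $F$. So $F$ is irreducible.

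\begin{lemma}\label{le:min}
If $F$ is unirational then $Y$ is simply-connected.
\end{lemma}

\begin{proof}
By Lemma \ref{le:branch} we may replace $Y$ by its normalisation, which changes $F$ birationally. Then $F$ is normal, being a retract of $Y^0$. By Lemma \ref{le:serre} we have $\pi_1(Y^0)=\pi_1(F)=1$, and $\pi_1(Y^0)$ surjects onto $\pi_1(Y)$.
\end{proof}

It remains to prove that $F$ is unirational in each of the three cases.

\subsection{Rational Families}\label{su:rational}

By a {\sc rational family} we mean a flat family over a smooth rational variety. Suppose that $A$ and $B$ are rational families of coherent $V$-sheaves over an affine base $S$. Since $M$ has dimension one, $\Ext^2(A,B)=0$ on $M\times S$ and finitely many classes in $\Ext^1(A,B)$ span the corresponding group at every point of $S$. So all extensions of $A_x$ by $B_x$, for all $x\in S$, occur in one rational family over $S\times\C^N$. This holds even if the dimensions of the $\Ext$ groups jump.

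\begin{lemma}\label{le:bundles}
For a connected reductive group $L$, countably many rational families contain all holomorphic $L$-$V$-bundles on $M$. The same is true of coherent $V$-sheaves.
\end{lemma}

\begin{proof}
An $L$-$V$-bundle is trivial at the generic point and so reduces to a Borel subgroup. It is therefore built from a torus $V$-bundle by successive unobstructed extensions by line $V$-bundles. In genus zero there are only countably many torus $V$-bundles, and we apply the preceding observation at each step. A coherent $V$-sheaf is the sum of a $V$-bundle and a torsion sheaf. The latter is determined by discrete data and by the unmarked points of its support.
\end{proof}

\subsection{The Case $G=SL_r(\C)$}

A fixed point is represented by a $\Z$-graded vector $V$-bundle $E$ with a graded map $\phi:E\to E(1)$. Here $E(1)$ denotes $E\otimes K$ with its grading shifted by one. We allow $E$ to be any graded coherent $V$-sheaf. The following construction is adapted from Mozgovoy and Schiffmann \cite{ms}.

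\begin{proposition}\label{pr:chains}
Countably many rational families, in each of which $\coker\phi$ is also flat, contain all such pairs $(E,\phi)$.
\end{proposition}

\begin{proof}
We use induction on the order of nilpotence of $\phi$. If $\phi=0$ then Lemma \ref{le:bundles} applies. In general define $I\subset E$ by $I(1)=\im\phi$, and let $\psi:I\to I(1)$ be the restriction of $\phi$. It has smaller order of nilpotence. The map $\phi$ induces a surjection of $Q=E/I$ onto $\coker\psi$; let $A$ be its kernel.

We can recover $(E,\phi)$ from $(I,\psi)$ and $A$ in two steps. First choose an extension $Q$ of $\coker\psi$ by $A$. The fibre product $B=Q\times_{\coker\psi}I(1)$ is then an extension of $Q$ by $\im\psi$. Second, lift $B$ along the surjection $I\to\im\psi$ to an extension $E$ of $Q$ by $I$. The obstruction lies in $\Ext^2(Q,\ker\psi)=0$, and $\Ext^1(Q,\ker\psi)$ acts transitively on the lifts. The Higgs field is the composite $E\to B\to I(1)\subset E(1)$, and its cokernel is $Q(1)$.

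By induction $(I,\psi)$ lies in one of countably many rational families in which $\coker\psi$ is flat. Then $\im\psi$ and $\ker\psi$ are flat too. By \S\ref{su:rational} the choice of $A$ and both of the steps can be made in rational families, over affine open subsets of the base. The sheaf $Q$ is flat in the resulting families.
\end{proof}

In genus zero a topologically trivial line $V$-bundle is trivial, so fixing the determinant imposes no further condition. In each family the members which are locally free, semistable and of the given topological type form an open subset. This maps to the fixed-point set of $\cm$, and its image lies in $F$ if it meets $F$. Countably many such images cover $F$, so one of them is dense. This proves case 1.

\subsection{The Case of Regular Isotropy}

We vary the isotropy at the regular point until a given Hodge $V$-bundle ceases to be stable, and then argue by induction. Variation of weights and of stability parameters is used in a similar way in \cite{th,ghs}. The additional difficulty here is that stability may last until the isotropy stops being regular.

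Let $L$ be a Levi subgroup of $G$, possibly $G$ itself. We consider Hodge $L$-$V$-bundles of degree zero whose isotropy at $p_1$ is regular in $L$. The order of $p_1$ is allowed to vary. Call such an object $x$ {\sc minimal} if it is stable as a Higgs $V$-bundle and $\HH^1(C_j)=0$ for all $j>0$. A stable object has only central infinitesimal automorphisms. So, by (\ref{eq:dual}), for minimal $x$ the complexes $C_j$ with $j>0$ are acyclic and $\HH^2(C_0)=0$. Thus $x$ is a smooth point of the stack of Hodge $L$-$V$-bundles and lies on a single irreducible component $Z(x)$. Minimality is an open condition.

\begin{proposition}\label{pr:regular}
If $x$ is minimal then $Z(x)$ is unirational.
\end{proposition}

\begin{proof}
We use induction on the semisimple rank of $L$. If $s$ is central then $\phi=0$ and Lemma \ref{le:bundles} applies. Suppose that $s$ is not central.

{\em Step 1: moving the weight.} In the parabolic description \cite{bs,bgm} the isotropy at $p_1$ is given by a rational point $y$ of an open alcove in a real Cartan subalgebra. Let $w$ be a coordinate at $p_1$ on the underlying surface. An affine root $\gamma$ contributes local sections of $\ad E$ when $\gamma(y)\ge0$. It contributes local sections of $\ad E\otimes K$, in the frame $dw/w$, when $\gamma(y)>0$. We move $y$ in the alcove, keeping its central component fixed. This changes neither the stack of Hodge $V$-bundles nor the complexes $C_j$, but only the stability condition.

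A $\phi$-invariant reduction to a maximal parabolic subgroup is described at $p_1$ by a cocharacter $\xi$ of the derived group. The degree of its $V$-bundle of nilradicals is an affine function of $y$, whose gradient is a positive multiple of $\xi$. Stability means that all these functions are negative. They have finitely many gradients, and their constant terms are discrete and bounded above. So $x$ is stable on an open rational polytope $\Pi$ in the alcove. We choose a facet of $\Pi$ as follows.
\begin{itemize}
\item[(A)] If $\Pi$ is not the whole alcove, take a facet which meets the open alcove.
\item[(B)] If $\Pi$ is the whole alcove, take the wall $\gamma=0$, where $\gamma$ is an affine simple root on whose root space $s$ has a negative weight $-k$. There is such a root, because $s$ is not central and a positive combination of the affine simple roots is constant.
\end{itemize}
Move $y$ to a general rational point of this facet. There $x$ is semistable, and in case (A) it is not stable.

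In case (B) the sheaf $\ad E$ gains the root $-\gamma$, of weight $k$, and $\ad E\otimes K$ loses the root $\gamma$, of weight $-k$. The stack of Hodge $V$-bundles is unchanged, but now
\begin{equation}\label{eq:chi}
\chi(C_k)=1,\qquad \chi(C_j)=0\quad\text{for $j>0$, $j\ne k$.}
\end{equation}
A stable object has $\chi(C_k)\le0$, so again $x$ is not stable.

Take a Jordan-H\"older reduction of $x$, to a proper parabolic subgroup $P$ with Levi factor $L'$. It can be chosen compatible with $s$, since the optimal parabolic subgroup of a degeneration is canonical \cite{ke}. The associated graded object $x'$ is a stable Hodge $L'$-$V$-bundle of degree zero. All the degree functions which vanish at $y$ are positive multiples of one another, so $P$ is maximal. In case (B) its cocharacter is $\xi=-\gamma^\vee$. In both cases the isotropy of $x'$ at $p_1$ is therefore regular in $L'$.

{\em Step 2: $x'$ is minimal.} Regard $x'$ as a polystable $L$-object, and let $\fh$ and $V$ refer to this object. We denote the part of $\xi$-weight $i$ by a superscript $(i)$. The deformation complex of $x'$ as an $L'$-object is the part with $i=0$, and $\fh^{(0)}$ is the centre of $\fl'$.

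In case (A), $\fh$ embeds in the Cartan subalgebra, so $\fh=\fh^{(0)}$. Then $\dim V_j=-\chi(C_j)=0$ for $j>0$, as required.

In case (B), $\fh$ is a reductive subalgebra of the sum of the Cartan subalgebra and the root spaces of $\pm\gamma$. By (\ref{eq:chi}) it is larger than $\fh^{(0)}$. Hence
\begin{equation}\label{eq:triple}
\fh=\fh^{(0)}\oplus\C e\oplus\C f,
\end{equation}
where $(e,\xi,f)$ is an $\mathfrak{sl}_2$-triple and $e$, $f$ have $s$-weights $k$, $-k$. For $j>0$, the only non-zero groups $\HH^0(C_j)$ and $\HH^2(C_j)$ are the line $\HH^0(C_k)$ and, if $k>1$, the line $\HH^2(C_{k-1})$. So (\ref{eq:chi}) shows that $\bigoplus_{j>0}V_j$ is zero if $k\le1$, and is the line $V_{k-1}$ if $k>1$.

Suppose that $k>1$. The object $x$ does not reduce to $L'$, since it was stable inside the alcove. So $V_0^{(i)}\ne0$ for some $i>0$. By duality $V_{-1}^{(-i)}\ne0$, and applying $e^i$ gives $V_{ik-1}^{(i)}\ne0$. As $ik-1>0$, this space is the line $V_{k-1}$. Hence $V_j^{(0)}=0$ for all $j>0$, and $x'$ is minimal.

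{\em Step 3: recovering $x$.} By induction $Z(x')$ is unirational. Let $Z'\subset Z(x')$ be the open set of minimal objects. In case (B) the equality $\chi(C_k)=1$ holds throughout $Z'$, and hence so does (\ref{eq:triple}). Let $\cq$ be the stack of Hodge $P$-$V$-bundles whose associated graded object lies in $Z'$. We claim that every irreducible component of $\cq$ is unirational.

The objects of $\cq$ are built by successive extensions, one for each $\xi$-weight $i>0$. At each stage the obstruction lies in $\HH^2(C_0)^{(i)}$ and the choices are parametrised by $V_0^{(i)}$. The obstruction space is dual to the part of $\fh^{(-i)}$ of $s$-weight $-1$. It vanishes except in case (B) with $k=1$ and $i=2$. Outside this case $\cq\to Z'$ is smooth with irreducible fibres, and the claim follows as in \S\ref{su:rational}.

In the exceptional case the first extension class $v\in V_0^{(1)}$ must satisfy the single equation
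\[
q(v)=\langle f,[v,v]\rangle=0,
\]
and there is no further obstruction. The spaces $V_0^{(1)}$ form a vector bundle over $Z'$. The form $q$ is non-degenerate, because $f$ maps $V_0^{(1)}$ isomorphically onto its dual $V_{-1}^{(-1)}$. So every component of the bundle of cones $\{q=0\}$ dominates $Z'$.

Now the image of $H^0(\ad E\otimes K)$ in $V$ is Lagrangian, by Serre duality. It is graded, and is preserved by $e$ and $f$. Its intersection with $V_0^{(1)}$ is therefore its own orthogonal complement for $q$. Thus, on any rational family dominating $Z'$, the form $q$ is generically a sum of hyperbolic planes. The cone is then generically the product of the base with a point, a pair of lines or a rational quadric cone. This proves the claim.

Finally, $x$ lies in the image of an irreducible component of $\cq$. That image lies in $Z(x)$, the only component through $x$. The same construction applies to every minimal point of $Z(x)$, and only countably many stacks $\cq$ arise. So one of their components dominates $Z(x)$.
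\end{proof}

Now suppose that $\theta_1$ is regular in $G$, and let $p\in F$. The group $H^\circ$ is a torus, and $p$ reduces to a stable Hodge $V$-bundle $x$ of degree zero for the centraliser $L$ of $H^\circ$. The deformation space of $x$ is $V^{H^\circ}$. It lies in $\mu^{-1}(0)$ and maps finitely to $\mu^{-1}(0)\git H$. Since $D_p=\{p\}$, Proposition \ref{pr:local} shows that $V_k^{H^\circ}=0$ for $k>0$. Thus $x$ is minimal. The stable part of $Z(x)$ maps into $F$, and countably many such images cover $F$. By Proposition \ref{pr:regular}, $F$ is unirational. This proves case 2.

\subsection{The Case of Many Marked Points}

Here we use a dimension count of the kind introduced by Beilinson and Drinfeld \cite{bd}. The stack of holomorphic $G$-$V$-bundles with the given isotropy is smooth and irreducible, of dimension $d=-\chi(\ad E)$.

\begin{lemma}\label{le:good}
If $n'>2\dim G$ then the pairs $(E,a)$ with $0\ne a\in H^0(\ad E)$ form a stack of dimension less than $d$.
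\end{lemma}

\begin{proof}
The semisimple part of $a$ has constant conjugacy class. It reduces $E$ to a Levi subgroup, with Lie algebra $\fz$, and varies in the centre of $\fz$, of dimension $c$ say. The generic orbit of the nilpotent part $a'$ determines a Jacobson-Morozov grading $\fz=\bigoplus\fz_i$. It also determines a further reduction to the parabolic subgroup with Lie algebra $\fz_{\ge0}$, for which $a'$ is a section of $\fz_{\ge2}$. We use the same letters for the associated $V$-bundles.

Deformations of the reduction and of $a'$ are governed by $\ad a':\fz_{\ge0}\to\fz_{\ge2}$. This map is generically surjective, so they are unobstructed. The pairs of this type thus have dimension at most $c-\chi(\fz_0)-\chi(\fz_1)$. Also $\ad a':\fz_{-1}\to\fz_1$ is generically bijective, so $\chi(\fz_1)\ge\frac12\chi(\fz_1\oplus\fz_{-1})$. Apply (\ref{eq:rr}) to the graded $V$-bundles $\fg/\fz_0$ and $\fz_1\oplus\fz_{-1}$, which are self-dual. We find that $d$ exceeds the dimension by at least
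\[
-c-\rk(\fg/\fz_0)+\frac12\sum_i\Bigl(\nu_i(\fg/\fz_0)-\frac12\nu_i(\fz_1\oplus\fz_{-1})\Bigr)
\ \ge\ -\dim\fg+\frac14\sum_i\nu_i(\fg/\fz_0).
\]
Since $\fz_0$ is a proper Levi subalgebra, (\ref{eq:two}) shows that the last sum is at least $2n'$.
\end{proof}

Every component of the stack of Higgs $V$-bundles has dimension at least $2d$, and the Higgs fields on $E$ form a space of dimension $d+h^0(\ad E)$. By Lemma \ref{le:good} the locus where $h^0(\ad E)>0$ has dimension less than $2d$. So its complement is dense. This complement is a vector bundle over an open subset of the stack of $V$-bundles, and is unirational by Lemma \ref{le:bundles}. Hence $\cm$ is unirational, and so is the image $F$ of $Y^0$. This proves case 3 and completes the proof of Theorem \ref{th:zero}.

\section{A Moduli Space which is not Simply-Connected}

Let $\lambda_1,\lambda_2,\lambda_3,\lambda_4$ be roots of unity of orders $3,5,7,11$. Let $M$ be the sphere with three marked points, of orders $6$, $10$ and $77$. Take the semisimple classes in $Sp_6(\C)$ with eigenvalues
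\[
\theta_1:(1,1,-1,-1,\lambda_1^{\pm1}),\qquad
\theta_2:(1,1,-1,-1,\lambda_2^{\pm1}),\qquad
\theta_3:(1,1,\lambda_3^{\pm1},\lambda_4^{\pm1}).
\]
We regard them as classes in $Sp_{2r}(\C)$, for $r\ge3$, by adding eigenvalues $1$.

\begin{theorem}\label{th:example}
For this isotropy and every $r\ge3$, the fundamental group of some component of $\cm$ surjects onto $\Z$.
\end{theorem}

We work with semisimple representations $U$ of $\pi_1^V(M)$. Their Euler characteristic is $2h^0(U)-h^1(U)=4r-12$, so $h^0(U)\ge2r-6$. Adding a trivial summand therefore identifies the moduli space for $r=3$ with that for any larger $r$. We assume that $r=3$.

\subsection{The Reducible Representations}

Let $\epsilon$ be the character taking $q_1,q_2,q_3$ to $-1,-1,1$.

\begin{lemma}\label{le:reducible}
The reducible points of $\cm$ are finite in number, and there are at least four. Near each of them $\cm$ is the union of two quadric cones of dimension 2 which meet only at their vertices.
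\end{lemma}

\begin{proof}
Taking determinants in the relation $q_1q_2q_3=1$ shows that an irreducible summand of $U$ has either both or neither of the eigenvalues $\lambda_j^{\pm1}$, for each $j$. A summand on which $q_3$ is trivial has rank one, and so is $1$ or $\epsilon$. Any other summand is self-dual and occurs once, and so is symplectic. If it has rank two then $q_1$ and $q_2$ are not scalar on it, and it contains $\lambda_1^{\pm1}$ and $\lambda_2^{\pm1}$.

If there were two symplectic summands then one would have rank two. The other would be generated by two involutions and so would also have rank two, which is impossible. Hence a reducible $U$ has the form $R\oplus\delta\oplus\delta$, where $\delta\in\{1,\epsilon\}$ and $R$ is irreducible and symplectic of rank four.

The conjugacy classes of $R$ have dimensions $6$, $6$ and $8$, so $h^1(\mathfrak{sp}(R))=20-20=0$. Thus there are finitely many $R$. No $q_i$ has a fixed vector in $R\otimes\delta$, so $h^1(R\otimes\delta)=12-8=4$. The cup product on this space is symmetric and non-degenerate. Hence $H=\{\pm1\}\times SL_2(\C)$ and $V=\C^4\otimes\C^2$, and $\mu$ takes a pair of vectors $(v_1,v_2)$ to its Gram matrix. The reduction is the set of bivectors $v_1\wedge v_2$ of isotropic pairs. It consists of one quadric cone in each of $\Lambda^2_+\C^4$ and $\Lambda^2_-\C^4$. By Artin approximation the germ of $\cm$ is analytically isomorphic to this model.

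We now construct two representations $R$ for $\delta=\epsilon$ (rigid systems of this kind are studied in \cite{br}). Let $u_1,u_2$ be unit vectors in an orthogonal plane, with orthogonal projections $P_1,P_2$, and put $c=(u_1,u_2)^2$. Choose $A_i\in SL_2(\C)$ with traces $t_i=\lambda_i+\lambda_i^{-1}$; the trace $t$ of $A_1A_2$ can be prescribed freely. The elements
\[
g_i=1+(A_i-1)\otimes P_i\in Sp_4(\C)
\]
have eigenvalues $(1,1,\lambda_i^{\pm1})$, and
\[
\det(g_1g_2-1)=(2-t_1)(2-t_2)(1-c)^2,\qquad
\tr(g_1g_2)=t_1+t_2+c\,(t-t_1-t_2+2).
\]
These two numbers determine the characteristic polynomial of $g_1g_2$. For eigenvalues $\lambda_3^{\pm1},\lambda_4^{\pm1}$ we need
\[
(1-c)^2=\frac{|1-\lambda_3|^2\,|1-\lambda_4|^2}{(2-t_1)(2-t_2)} .
\]
The right-hand side is not $0$, and it is not $1$ because it is not a unit at the primes above $7$. So there are two solutions $c$, both non-zero, and each determines $t$. They give distinct representations, since $2c$ is the trace of the product of the projections onto the images of $g_1-1$ and $g_2-1$. Both are irreducible, by the first part of the proof applied to their semisimplifications. For $\delta=1$, make the same construction with $-\lambda_1,-\lambda_2$ and then change the signs of $g_1$ and $g_2$.
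\end{proof}

\subsection{The Irreducible Representations}

We use Katz's middle convolution with parameter $-1$ \cite{ka,der}, placing $p_1$ at infinity. On the irreducible local systems that concern us it is an involution, it exchanges symplectic and orthogonal systems, and it is algebraic in families with constant local monodromy. The new rank is
\[
\rk(q_2-1)+\rk(q_3-1)-\dim\ker(q_1+1).
\]
A Jordan block $J_l(a)$ becomes $J_{l'}(-a)$, with $l'=l$ unless $a=\pm1$. At $p_2$ and $p_3$ we have $l'=l-a$ when $a=\pm1$, and the remaining blocks are $J_1(1)$. At $p_1$ we have $l'=l+a$ when $a=\pm1$, and the remaining blocks are $J_1(-1)$.

\begin{lemma}\label{le:irreducible}
The irreducible representations form a subset of $\cm$ with at most four connected components.
\end{lemma}

\begin{proof}
A semisimple symplectic representation is determined by the underlying linear one. Convolution therefore identifies our representations with the irreducible orthogonal local systems of rank six, up to linear isomorphism, whose Jordan forms are
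\[
\bigl(J_2(-1)^2,\,-\lambda_1^{\pm1}\bigr),\qquad
\bigl(J_2(1)^2,\,-\lambda_2^{\pm1}\bigr),\qquad
\bigl(1,1,-\lambda_3^{\pm1},-\lambda_4^{\pm1}\bigr).
\]
These have determinant one, and the fundamental group of the punctured sphere is free. So each such system is $\Lambda^2$ of an $SL_4(\C)$-system. For $i=1,2$ the lifted class is $(J_2(a_i),b_i,b_i)$, where
\[
a_i^2=-\lambda_i^{\pm1},\qquad a_1b_1=-1,\qquad a_2b_2=1 .
\]
There are four choices of each $a_i$ and two choices of the lift at $p_3$. Without changing $\Lambda^2$ we may dualise, or change the signs of two of the generators. We can thus fix $a_1$ and restrict $a_2$ to two values. This leaves four triples of classes.

Each triple is generic, in the sense that for $0<l<4$ no choice of $l$ eigenvalues from each class has product $1$. Indeed, comparing orders shows that such a choice must have $l=2$ and must give the products $-1$, $1$, $1$ at the three points. For a generic triple the character variety with monodromy in the closures of the classes is irreducible or empty \cite{hlrv,le}. The locus where the monodromy lies in the classes themselves and $\Lambda^2$ is irreducible is Zariski-open, and so is connected or empty. Our set is the union of continuous images of these four loci.
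\end{proof}

\begin{proof}[Proof of Theorem \ref{th:example}]
Form a graph whose vertices are the connected components of the irreducible locus. For each reducible point, join by an edge the two vertices (possibly equal) which contain its two punctured branches. There is a continuous map from $\cm$ to this graph, which stretches a conical neighbourhood of each reducible point along its edge and sends the rest of $\cm$ to the vertices. Every loop in the graph lifts up to homotopy. By Lemmas \ref{le:reducible} and \ref{le:irreducible} the graph has at least four edges and at most four vertices. It therefore contains a cycle.
\end{proof}

\end{document}
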